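\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\de}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\can}{C_{\mathrm{can}}}

\title{A short proof of the conformal bounds on the spectrum of the
Hodge--de~Rham Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
\textsc{Abstract.---}
Let $C$ be a conformal class on a closed manifold $M$ of dimension $n\geq3$,
and let $\mu_k^c(M,C)$ be the infimum, over the metrics of volume one in $C$,
of the $k$-th eigenvalue of the Laplacian on coexact $[\frac n2]$-forms.
P.~Jammes proved that
$0<\mu_k^c(M,C)\leq\mu_k^c(S^n,\can)\leq k^{2/n}\mu_1^c(S^n,\can)$,
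with a lower bound that is optimal in even dimension. We give a short proof.
The lower bound is deduced from the $H^1$ Sobolev inequality for functions by
a spectral radius argument. The Sobolev inequality for forms, on which the
original proof rests, becomes a consequence, with an explicit constant. The
upper bounds are obtained from test forms, without any theorem on spectral
convergence.

Keywords: differential forms, Laplacian, conformal spectrum, spectral radius.
}

\section{Introduction}

Throughout, $M$ is a closed connected oriented manifold of dimension $n\geq3$.
Given a metric $g$, we write
$$0<\mu_{j,1}(M,g)\leq\mu_{j,2}(M,g)\leq\dots$$
for the eigenvalues, counted with multiplicity, of
$\Delta=\de\delta+\delta\de$ on coexact $j$-forms.

Let $g$ vary in a conformal class $C$, with fixed volume. Each eigenvalue on
functions is then bounded above (N.~Korevaar \cite{ko93}), whereas those on
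forms of degree between $2$ and $n-2$ are not (B.~Colbois and A.~El~Soufi
\cite{ces06}). P.~Jammes showed in \cite{ja08} that $\mu_{j,k}$ can be made
arbitrarily small, except possibly for $j=[\frac n2]$ and for the dual degree
$n-1-[\frac n2]$, which has the same spectrum. He settled this remaining case
in \cite{ja07}. To state his results, put $p=[\frac n2]$,
$\mu_k(g)=\mu_{p,k}(M,g)$, and
\begin{equation}
\mu_k^c(M,C)=\inf_{g\in C}\mu_k(g)\Vol(g)^{\frac2n}.
\end{equation}
The $L^{n/j}$ norm of a $j$-form is the same for all metrics of $C$. Hence
\begin{equation}\label{K}
K=K_p(M,C)=\sup_{\de\theta\neq0}\ \inf_{\de\zeta=0}
\frac{\|\theta-\zeta\|_{\frac np}}{\|\de\theta\|_{\frac n{p+1}}},
\end{equation}
where $\theta$ and $\zeta$ are smooth $p$-forms, depends only on $C$.

\begin{theo}[\cite{ja07}]\label{th:low}
The constant $K$ is finite, and every $g\in C$ satisfies
$$\mu_1(g)\Vol(g)^{\frac2n}\geq K^{-2}.$$
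When $n$ is even, $\mu_1^c(M,C)=K^{-2}$.
\end{theo}

The difficulty lies in the finiteness of $K$, a critical Sobolev inequality
for differential forms, which \cite{ja07} quotes from V.~Gol'dshtein and
M.~Troyanov \cite{gt06}. These authors prove it in two ways: by a
regularization theorem in $L_{q,p}$-cohomology, and by elliptic estimates in
$L^s$ with $s\neq2$. The survey \cite{ja07b} takes the second route. See also
\cite{sh10} for a constructive local-to-global approach to such inequalities,
and \cite{egp23} for a treatment of the case $n=3$ through helicity and the
$L^{3/2}$ norm.

We will proceed in the opposite order and bound the eigenvalue first. Besides
the usual Hodge theory, we need only two classical facts about one fixed
metric $g_0\in C$. The first is the Sobolev inequality for functions
\cite{au98}: there are $A,B>0$ such that
\begin{equation}\label{sob}
\|f\|_{\frac{2n}{n-2}}^2\leq A\|\de f\|_2^2+B\|f\|_2^2
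\qquad\text{for all }f\in H^1(M).
\end{equation}
The second is Bochner's formula $\Delta=\nabla^*\nabla+\mathcal R$, in which
$\mathcal R$ is a field of symmetric endomorphisms. Let $\kappa\in\R$ be a
lower bound for $\mathcal R$ in degrees $p$ and $p+1$, and define $\sigma>0$ by
$$\sigma^2=A+\frac{\max(B-A\kappa,0)}{\mu_1(g_0)}.$$

\begin{prop}\label{prop}
Every $g\in C$ satisfies $\mu_1(g)\Vol(g)^{\frac2n}\geq\sigma^{-2}$.
\end{prop}

The same estimate will give $K\leq2^{1/n}\sigma$, and Theorem~\ref{th:low}
with it.

\begin{rem}
On the unit sphere, of volume $\omega_n$, one may take $B=\omega_n^{-2/n}$ and
$A=\frac4{n(n-2)}B$ (see \cite{au98}), and $\mathcal R=j(n-j)$ in degree $j$.
Then $\sigma^2=A$, so that
$\mu_1^c(S^n,\can)\geq\frac{n(n-2)}4\omega_n^{2/n}$, where $\can$ is the round
conformal class. For $n\equiv3$ mod~$4$, G.~Wang and M.~Zhang \cite{wz26} have
recently shown that the exact value is $\frac{(n+1)^2}4\omega_n^{2/n}$.
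\end{rem}

The other half of Jammes's result is a comparison with the sphere.

\begin{theo}[\cite{ja07}]\label{th:up}
For all $k\geq1$,
$$\mu_k^c(M,C)\leq\mu_k^c(S^n,\can)\leq k^{\frac2n}\mu_1^c(S^n,\can).$$
\end{theo}

The original proof attaches spheres to $M$ by thin handles, and then applies
the convergence theorem of C.~Ann\'e and B.~Colbois \cite{ac95} and the
continuity theorem of J.~Dodziuk \cite{do82}. The obstacle to a direct use of
test forms is that coexactness is destroyed by a cut-off or a change of
metric. We remove this constraint by adding a second form and completing a
square. Both inequalities then come from a single construction.

Several ingredients are borrowed. The two uses of H\"older's inequality that
compare $\mu_1^c$ with $K$, and the idea of building a conformal factor from
the length of a form, come from \cite{ja07}. Combining the inequalities of
Kato, Sobolev and H\"older is a standard technique; see \cite{fl22} for
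spinors and \cite{wz26} for forms on the sphere. The spectral radius argument
is the one in G.~Pedersen's proof of the L\"owner--Heinz inequality
\cite{pe72}. Our quadratic form extends to all $n$ and $k$ the classical
description of the first curl eigenvalue by helicity, used in \cite{egp23}.
For that eigenvalue, \cite{wz26} notes that a cut-off gives the comparison
with the sphere, as in Aubin's inequality for the Yamabe constant. For the
analogous results on the Dirac operator, see \cite{lo86,am03,aghm08}.

Section~\ref{low} contains the proofs of Proposition~\ref{prop} and
Theorem~\ref{th:low}. Section~\ref{up}, which is independent of it, proves
Theorem~\ref{th:up} and recovers the criterion of \cite{ja07} for extremal
metrics.

\section{Lower bound of the spectrum}\label{low}

Norms and operators refer to $g_0$ unless another metric is indicated. If
$g=h^2g_0$ and $\alpha$ is a $j$-form, then
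\begin{equation}\label{conf}
|\alpha|_g=h^{-j}|\alpha|,\qquad
\|\alpha\|_{2,g}=\|h^{\frac n2-j}\alpha\|_2,\qquad
\Vol(g)^{\frac1n}=\|h\|_n.
\end{equation}
The $L^2(g)$ distance from a $p$-form to the closed forms is the norm of its
$g$-coexact component. Rayleigh's principle therefore reads
\begin{equation}\label{ray}
\mu_1(g)^{-\frac12}=\sup_{\de\theta\neq0}\ \inf_{\de\zeta=0}
\frac{\|\theta-\zeta\|_{2,g}}{\|\de\theta\|_{2,g}}.
\end{equation}

Let $G$ be the Green operator of $g_0$, which vanishes on harmonic forms and
inverts $\Delta$ on their orthogonal complement. The operator $T=\delta G$,
from $(p+1)$-forms to $p$-forms, is bounded in $L^2$, with adjoint
$T^*=\de G$. Since $T\de\theta$ is the $g_0$-coexact component of $\theta$,
the form $\theta-T\de\theta$ is closed. We will use this choice of $\zeta$ for
all the metrics of $C$.

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{ray}, it suffices to show that for $g=h^2g_0$ and every
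$(p+1)$-form $\omega$,
\begin{equation}\label{key}
\|T\omega\|_{2,g}\leq\sigma\Vol(g)^{\frac1n}\|\omega\|_{2,g}.
\end{equation}

Let $\varphi=T\eta$ or $\varphi=T^*\eta$, with $\eta$ smooth of the
appropriate degree. One of the forms $\de\varphi$, $\delta\varphi$ is zero,
and the other is a component of the Hodge decomposition of $\eta$. Moreover
$\varphi$ is a coexact $p$-form or an exact $(p+1)$-form, and $\Delta$ has the
same spectrum on these two spaces. Thus
$\mu_1(g_0)\|\varphi\|_2^2\leq(\Delta\varphi,\varphi)\leq\|\eta\|_2^2$.
Apply \eqref{sob} to $f=|\varphi|$. Kato's inequality
$|\de f|\leq|\nabla\varphi|$ and Bochner's formula give
$$\|\varphi\|_{\frac{2n}{n-2}}^2
\leq A(\Delta\varphi,\varphi)+(B-A\kappa)\|\varphi\|_2^2
\leq\sigma^2\|\eta\|_2^2.$$
As $\|h\varphi\|_2\leq\|h\|_n\|\varphi\|_{\frac{2n}{n-2}}$, we obtain the
following bounds on operator norms in $L^2(g_0)$:
\begin{equation}\label{hT}
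\|hT\|\leq\sigma\|h\|_n,\qquad\|hT^*\|\leq\sigma\|h\|_n.
\end{equation}

By \eqref{conf}, inequality \eqref{key} says that the operator
$P=h^{\frac n2-p}\,T\,h^{p+1-\frac n2}$ has norm at most $\sigma\|h\|_n$. If
$n$ is even, $P=Th$ is the adjoint of $hT^*$, and we are done. If $n$ is odd,
$P=h^{\frac12}Th^{\frac12}$, so that
$$P^*P=h^{-\frac12}\,(hT^*)(hT)\,h^{\frac12}.$$
The spectral radius $\rho(X)=\lim\|X^m\|^{1/m}$ is invariant under
conjugation, and equals $\|X\|$ when $X$ is self-adjoint. Hence, by
\eqref{hT},
\[
\|P\|^2=\rho(P^*P)=\rho\big((hT^*)(hT)\big)\leq\|hT^*\|\,\|hT\|
\leq\sigma^2\|h\|_n^2.\qedhere
\]
\end{proof}

The positivity of $\mu_k^c(M,C)$ is now established. To bring in $K$, we pass
from $L^2$ norms to conformally invariant ones by a suitable choice of metric.

\begin{lem}\label{weight}
Let $\alpha_1,\dots,\alpha_m$ be nonzero smooth forms of degrees
$j_1,\dots,j_m\geq1$, and let $\varepsilon>0$. There is a metric $g\in C$ of
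volume at most $m+\varepsilon$ such that
$\|\alpha_i\|_{2,g}\leq\|\alpha_i\|_{n/j_i}$ whenever $j_i\geq\frac n2$, and
$\|\alpha_i\|_{2,g}\geq\|\alpha_i\|_{n/j_i}$ whenever $j_i\leq\frac n2$.
\end{lem}

\begin{proof}
We may assume that $\|\alpha_i\|_{n/j_i}=1$. Take $g=h^2g_0$, where
$h^n=\sum_i(|\alpha_i|^2+t)^{n/(2j_i)}$ and $t>0$. The volume tends to $m$ as
$t\to0$. We have $|\alpha_i|_g\leq1$ everywhere and
$\int_M|\alpha_i|_g^{n/j_i}\de v_g=1$, so it only remains to compare the
exponents $2$ and $n/j_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
Let $\theta$ be a $p$-form with $\de\theta\neq0$. With the metric that the
lemma associates to the two forms $T\de\theta$ and $\de\theta$, inequality
\eqref{key} gives
$$\|T\de\theta\|_{\frac np}\leq
\sigma(2+\varepsilon)^{\frac1n}\|\de\theta\|_{\frac n{p+1}}.$$
Therefore $K\leq2^{1/n}\sigma<\infty$.

By scaling, it is enough to prove the eigenvalue bound when $\Vol(g)=1$. The
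$L^s(g)$ norms then increase with $s$. Since $\frac n{p+1}\leq2\leq\frac np$,
the quotient in \eqref{ray} is at most the one in \eqref{K}, and so
$\mu_1(g)\geq K^{-2}$.

Finally, let $n$ be even, so that the numerators in \eqref{K} and \eqref{ray}
coincide. With the metric $g$ that the lemma associates to $\de\theta$ alone,
$$\inf_{\de\zeta=0}\|\theta-\zeta\|_{\frac np}
\leq\mu_1(g)^{-\frac12}\|\de\theta\|_{2,g}
\leq\mu_1^c(M,C)^{-\frac12}(1+\varepsilon)^{\frac1n}
\|\de\theta\|_{\frac n{p+1}}.$$
This yields the reverse inequality $\mu_1^c(M,C)\leq K^{-2}$.
\end{proof}

\section{Upper bound of the conformal spectrum}\label{up}

On pairs $(\alpha,\beta)\in\Omega^p(M)\times\Omega^{n-1-p}(M)$, subject to no
constraint, consider the quadratic form
\begin{equation}
F_g(\alpha,\beta)=\|\de\alpha\|_{2,g}^2+\|\de\beta\|_{2,g}^2
-2\int_M\alpha\wedge\de\beta.
\end{equation}
It is the integral of a local expression containing no derivative of $g$.

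\begin{lem}\label{index}
We have $\mu_k(g)<1$ if and only if $F_g$ is negative definite on some space
of dimension $k$.
\end{lem}

\begin{proof}
Let $\theta$ be the $g$-coexact component of $\alpha$, and $*$ the Hodge star
of $g$. By Stokes' formula,
$\int\alpha\wedge\de\beta=\int\theta\wedge\de\beta=(*\theta,\de\beta)_g$.
Hence
$$F_g(\alpha,\beta)=\|\de\theta\|_{2,g}^2-\|\theta\|_{2,g}^2
+\|\de\beta-*\theta\|_{2,g}^2.$$
If $F_g$ is negative definite on a space $W$ of dimension $k$, then
$\|\de\theta\|_{2,g}<\|\theta\|_{2,g}$ for every nonzero $(\alpha,\beta)\in W$.
In particular $(\alpha,\beta)\mapsto\theta$ is injective on $W$, and the
min-max principle gives $\mu_k(g)<1$.

Conversely, suppose that $\mu_k(g)<1$, and let $\theta_1,\dots,\theta_k$ be
the first $k$ coexact eigenforms. Each $*\theta_i$ is exact, say
$*\theta_i=\de\beta_i$. The last square vanishes on the span of the pairs
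$(\theta_i,\beta_i)$, so $F_g$ is negative definite there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:up}]
We will show that for all $m,k\geq1$,
\begin{equation}\label{mk}
\mu_{mk}^c(M,C)\leq m^{\frac2n}\mu_k^c(S^n,\can).
\end{equation}
The first inequality of the theorem is the case $m=1$, and the second is the
case $k=1$, $(M,C)=(S^n,\can)$. Any metric can be rescaled so that its $k$-th
eigenvalue is below $1$ and as close to $1$ as we wish. So it suffices to take
$\gamma\in\can$ with $\mu_k(\gamma)<1$, and to prove that
$\mu_{mk}^c(M,C)\leq(m\Vol(\gamma))^{2/n}$.

Let $W$ be a space of dimension $k$ on which $F_\gamma$ is negative definite.
Let $\chi_\varepsilon:S^n\to[0,1]$ be smooth, equal to $0$ within distance
$\varepsilon$ of the north pole and to $1$ beyond distance $2\varepsilon$,
with $|\de\chi_\varepsilon|\leq2/\varepsilon$. For $u\in W$, the integrands of
$F_\gamma(\chi_\varepsilon u)$ and $F_\gamma(u)$ differ by
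$O(\varepsilon^{-2})$, on a set of volume $O(\varepsilon^n)$. As $n\geq3$ and
$W$ has finite dimension, $u\mapsto F_\gamma(\chi_\varepsilon u)$ is negative
definite on $W$ for small $\varepsilon$. Replacing $W$ by $\chi_\varepsilon W$
and using oriented stereographic coordinates, we may thus assume that the
elements of $W$ are supported in a closed ball $D\subset\R^n$. Write
$\gamma=f^2e$, where $e$ is the Euclidean metric, and choose
$w\in C_c^\infty(\R^n)$ such that $0\leq w\leq f$, with $w=f$ on $D$.

Let $g_0\in C$. Choose orientation-preserving diffeomorphisms
$\phi_1,\dots,\phi_m$ from $\R^n$ onto disjoint open subsets of $M$, with
$\phi_i^*g_0=e$ at the origin. For $t>0$ put $\phi_{i,t}(x)=\phi_i(tx)$ and
$$g_t=\Big(t+\frac1t\sum_{i=1}^m w\circ\phi_{i,t}^{-1}\Big)^2g_0\ \in C,$$
each term of the sum being extended by zero. As $t\to0$,
$$\phi_{i,t}^*g_t=(t^2+w)^2\,t^{-2}\phi_{i,t}^*g_0\longrightarrow w^2e$$
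uniformly on compact sets, while $g_t=t^2g_0$ outside the images of the
support of $w$. Hence $\Vol(g_t)\to m\int_{\R^n}w^n\leq m\Vol(\gamma)$.

On $D$ the limit $w^2e$ equals $\gamma$, so
$F_{g_t}((\phi_{i,t})_*u)\to F_\gamma(u)$ for all $u\in W$. For small $t$, the
form $F_{g_t}$ is therefore negative definite on each of the $m$ spaces
$(\phi_{i,t})_*W$. Their supports are disjoint, so it is negative definite on
their sum, which has dimension $mk$. Lemma~\ref{index} gives
$\mu_{mk}(g_t)<1$, hence $\mu_{mk}^c(M,C)\leq\Vol(g_t)^{2/n}$. Letting
$t\to0$ proves \eqref{mk}.
\end{proof}

\begin{rem}
Lemma~\ref{index} also gives the constant length criterion of \cite{ja07}.
Suppose that a smooth metric $g$ realizes $\mu_1^c(M,C)$, and rescale it so
that $\mu_1(g)=1$. Let $\theta$ be a first coexact eigenform, and write
$*\theta=\de\beta$. Then
$$F_{h^2g}(\theta,\beta)=\int_M\big(h^{n-2p-2}|\de\theta|_g^2
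+h^{2p-n}|\theta|_g^2-2|\theta|_g^2\big)\,\de v_g.$$
For $h=1+t\psi$ this equals $-t\int\psi E\,\de v_g+O(t^2)$, where
$E=2|\de\theta|_g^2$ if $n$ is even and $E=|\de\theta|_g^2+|\theta|_g^2$ if
$n$ is odd. If $E$ were not constant, we could choose $\psi$ with
$\int\psi<0<\int\psi E$. Small $t>0$ would then give a metric of smaller
volume with $\mu_1<1$, which is impossible. So $E$ is constant.

When $n$ is even, the first coexact eigenforms of degree $\frac n2-1$ are the
forms $*\de\theta$, and they all have constant length. For $n=4$ this forces
the Euler characteristic to vanish. When $n\equiv3$ mod~$4$, the operator
$*\de$ is an involution of the first eigenspace. We may then choose $\theta$
with $*\de\theta=\pm\theta$, and this form has constant length.
\end{rem}

\begin{rem}
Orientability is not essential. Section~\ref{low} does not use it, and the
proof of Theorem~\ref{th:up} is unchanged if $\beta$ takes its values in the
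orientation line bundle.
\end{rem}

\end{document}
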